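\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{cleveref}

\newcommand{\rmJ}{\mathrm{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ns}{\mathsf{n}_*}
\newcommand{\neff}{\mathsf{n}_{\rm eff}}
\newcommand{\se}{\sigma_{\epsilon,j}}
\newcommand{\sr}{\sigma_{\rho,j}}
\newcommand{\Ck}{C_{\rm kur}}

\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\crefname{assumption}{assumption}{assumptions}
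\Crefname{assumption}{Assumption}{Assumptions}

\title{Exact Minimax Rates for Nonparametric Regression under\\ Multisource Covariate Shift, without Density Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the minimax risk for estimating a hierarchical H\"older regression function from $\rmJ$ sources whose covariate distributions differ from the target. For sub-Gaussian density ratios and noise variances bounded away from zero, Xu, Xu, Kumar and Wang (2026) located this risk up to logarithmic factors. We show that its order is $\min\{1,\ns^{-2p/(2p+K)}\}$, where $p$ is the smoothness, $K$ is the effective dimension, and
\[
\ns=\sum_{j=1}^{\rmJ}\frac{n_j}{(1+\sr)\sqrt{\log(e+\sr)}\;\se^2}.
\]
Source $j$ has $n_j$ observations, noise variance $\se^2$ and shift parameter $\sr$. Thus neither their upper bound nor their lower bound is sharp. A single estimator attains the exact rate without density ratios, target data, noise variances or knowledge of $p$ and $K$, provided each source has at least a constant multiple of $\log\rmJ$ observations. The order $\log\rmJ$ cannot be reduced. For general overlap conditions and arbitrary noise levels, the same estimator is optimal within one logarithm, and within a constant for sufficiently rich classes of noninteger smoothness.
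\end{abstract}

\section{Introduction}\label{sec:intro}

Training data are often assembled from many sources, such as hospitals, surveys or logging policies. The sources may agree on how the response depends on the covariates while covering the population of interest unevenly and measuring the response with different precision. We ask how much such data reveal about a target population, and what one must know about the sources to use them fully.

The observations follow the model
\begin{align}
Y_{ij}=f^*(X_{ij})+\epsilon_{ij},\qquad X_{ij}\sim\cP_j,\qquad 1\le i\le n_j,\quad 1\le j\le\rmJ,
\label{eq:model}
\end{align}
with independent covariates in $[0,1]^d$. An estimator $\widehat f$ is judged by its risk $\E\|\widehat f-f^*\|_{\cQ}^2$, where $\|\cdot\|_{\cQ}$ is the $L^2$ norm of a target distribution $\cQ$. We write $N=\sum_jn_j$.

\subsection{Literature review}

The closest work is that of \citet{xu2026}. They take $f^*$ in a hierarchical H\"older class of the kind studied by \citet{sh2020} and \citet{kl2021}, and assume that $d\cQ/d\cP_j$ is sub-Gaussian with parameter $\sr$. With $\neff=\sum_jn_j/\{(1+\sr)\se^2\}$, they place the minimax risk between constant multiples of
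\begin{align}
\neff^{-2p/(2p+K)}\qquad\text{and}\qquad\neff^{-2p/(2p+K)}\{\log(eN)\}^{3+p/(2p+K)}.
\label{eq:old}
\end{align}
The upper bound uses the true density ratios. Their adaptive procedure needs external estimates of these ratios, and its risk bound contains their squared errors as an additional term. Both procedures are tuned to $p$ and $K$.

For one source, reweighting is known to be unnecessary in several settings. \citet{ma2023} show this for kernel ridge regression with bounded ratios. \citet{xu2025} show it for sub-exponential ratios, at the cost of a logarithm. Another line of work measures shift through the local masses of the distributions and relies on local smoothness \citep{km2021,pathak2022,shz2024,zhou2025,zam2026}. Phase transitions in the rate occur there as well, but those results do not cover compositional classes.

Our estimator builds on several known ideas. \citet{ack2024} compare two candidates only where they differ by more than a threshold. For a finite class and one source, this bounds the probability of a large prediction error, and the threshold can be adapted to the level of misspecification. Selection by penalized pairwise tests follows \citet{birge2006} and \citet{bb2018}; see \citet{bb2014} for composite functions without shift and \citet{bm2025} for tests in heteroscedastic regression. The bounded score is that of \citet{catoni2012}. We let both the complexity of the candidates and the source weights vary with the threshold, and merge the resulting fits pointwise, in the spirit of \citet{lms1997}.

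\subsection{Contributions}

\begin{itemize}
\item \textbf{The exact rate.} \Cref{thm:oracle,thm:lower} close the gap in \eqref{eq:old}. The right effective sample size is
\begin{align}
\ns=\sum_{j=1}^{\rmJ}\frac{n_j}{\kappa_j\se^2},\qquad \kappa_j=(1+\sr)\sqrt{\log(e+\sr)}.
\label{eq:nstar}
\end{align}
The result holds for every number of sources, all sample sizes and all shift parameters.

\item \textbf{Adaptation at no cost in rate.} \Cref{thm:adaptive} attains this rate from the labeled source data alone, given a bound on $|f^*|$ and a bound on the noise kurtosis. It needs $n_j\gtrsim\log\rmJ$. \Cref{thm:impossible} shows that the order of this requirement is necessary.

\item \textbf{General overlap and noise levels.} \Cref{thm:general} removes both the sub-Gaussian condition and the lower bound on the variances. In particular, a density-ratio moment of order greater than $1+2p/K$ preserves the usual exponent, with no logarithmic loss.
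\end{itemize}

These results are statistical. Our estimator outputs a ReLU network, but it is found by exhaustive search over a fixed list, and we make no claim of computational efficiency. Nor do we claim that least squares over sparse networks attains the exact rate.

\section{Oracle estimation}\label{sec:oracle}

We begin with an oracle that knows the noise variances. It knows nothing about $\cQ$ or the $\cP_j$.

\begin{assumption}[\textbf{Noise}]\label{ass:noise}
The errors are centered, mutually independent, independent of the covariates, and identically distributed within each source. With $\se^2=\operatorname{Var}(\epsilon_{ij})\ge0$, they satisfy $\E\epsilon_{ij}^4\le\Ck\se^4$ for a constant $\Ck\ge3$.
\end{assumption}

\begin{assumption}[\textbf{Density ratios}]\label{ass:ratio}
For each $j$ we have $\cQ\ll\cP_j$, and there is $\sr\ge0$ such that $\rho_j=d\cQ/d\cP_j$ satisfies
$\int e^{\lambda(\rho_j-1)}\,d\cP_j\le\exp(\sr^2\lambda^2/2)$ for all $\lambda\in\mathbb R$.
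\end{assumption}

\citet{xu2026} take the noise to be sub-Gaussian with variance proxy $C_\epsilon\se^2$, which implies \Cref{ass:noise} with $\Ck=16C_\epsilon^2$. They also require $\sr<n_j$, which we do not. Our function class is the same as theirs.

\begin{definition}\label{def:class}
Let $p\ge1$, $R>0$, $r=\lceil p\rceil$ and $s=p-r+1\in(0,1]$. A function $u$ of class $C^{r-1}$ on a cube is $(p,R)$-smooth if
\[
\sum_{|\alpha|\le r-1}\|\partial^\alpha u\|_\infty+\max_{|\alpha|=r-1}\sup_{z\ne z'}\frac{|\partial^\alpha u(z)-\partial^\alpha u(z')|}{|z-z'|_2^s}\le R.
\]
For $1\le K\le d$, the class $\mathcal H(1,p,K,R)$ consists of the functions $u(x_{\pi(1)},\ldots,x_{\pi(K)})$, where $u$ is $(p,R)$-smooth on $[0,1]^K$ and $\pi(1),\ldots,\pi(K)\in\{1,\ldots,d\}$. For $L\ge2$, the class $\mathcal H(L,p,K,R)$ consists of the functions $u(h_1,\ldots,h_K)$, where $u$ is $(p,R)$-smooth on $[-R,R]^K$ and $h_1,\ldots,h_K\in\mathcal H(L-1,p,K,R)$.
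\end{definition}

\begin{assumption}[\textbf{Hierarchical composition}]\label{ass:class}
$f^*\in\mathcal H(L,p,K,R)$ and $\|f^*\|_\infty\le M$, where $M>0$.
\end{assumption}

\subsection{Oracle estimator}\label{sec:estimator}

The candidates come from one deterministic list, which serves all the classes at once.

\begin{lemma}\label{lem:list}
There are a countable set $\cG$ of ReLU networks on $[0,1]^d$ and a penalty $\Delta:\cG\to[0,\infty)$, both depending only on $d$, such that $\sum_{g\in\cG}e^{-\Delta(g)}\le1$ and the following holds. For all $L,p,K,R$, every $f\in\mathcal H(L,p,K,R)$ and every $t>0$, some $g\in\cG$ satisfies
\[
\|g-f\|_\infty\le t,\qquad\Delta(g)\le C\{t^{-K/p}+\log(ed)\},
\]
where $C$ depends only on $L,p,K,R$.
\end{lemma}

Let $\psi$ be the odd function with $\psi(z)=-\log(1-z+z^2/2)$ on $[0,1]$ and $\psi(z)=\log2$ for $z\ge1$. For a scale $t>0$ and $g,h\in\cG$, put $D_t(h,g)=\{x:|h(x)-g(x)|>4t\}$. For $v>0$, define
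\begin{align}
Z_{ij}(h,g;t,v)=\mathbf 1_{D_t(h,g)}(X_{ij})\;\psi\!\left(\frac tv\,\operatorname{sgn}\{(h-g)(X_{ij})\}\left\{Y_{ij}-\frac{(g+h)(X_{ij})}2\right\}\right).
\label{eq:score}
\end{align}
The oracle measures the evidence for $h$ against $g$ by
\begin{align}
T_t(h,g)=\sum_{j=1}^{\rmJ}\sum_{i=1}^{n_j}Z_{ij}(h,g;t,t^2+\se^2).
\label{eq:oracleT}
\end{align}
Set $t_k=M2^{-k}$ and $k_N=\lceil\log_4N\rceil$. For $1\le k\le k_N$, select
\begin{align}
\widehat g_k\in\operatorname*{arg\,min}_{g\in\cG}\Upsilon_k(g),\qquad
\Upsilon_k(g)=\Delta(g)+\max_{h\in\cG}\{T_{t_k}(h,g)-\Delta(h)\},
\label{eq:select}
\end{align}
with ties broken by a fixed ordering of $\cG$. Since $|T_t|\le N$, both extrema are attained in the finite set $\{g:\Delta(g)\le\min\Delta+2N\}$. In particular, $\widehat g_k$ is measurable.

A fit at a coarse scale is imprecise but rarely fails. A fit at a fine scale is precise but may fail on a larger set. We therefore allow each fit to correct its predecessors only by an amount proportional to its own scale:
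\begin{align}
\widehat f_0=0,\qquad
\widehat f_k=\widehat f_{k-1}+\operatorname{clip}_{15t_k}(\widehat g_k-\widehat f_{k-1}),\qquad
\widehat f=\widehat f_{k_N}.
\label{eq:merge}
\end{align}
Here $\operatorname{clip}_a(z)=(z+a)_+-(z-a)_+-a$ is the projection onto $[-a,a]$, so $\widehat f$ is again a ReLU network.

\subsection{Statistical guarantees}

\begin{theorem}[Oracle prediction bound]\label{thm:oracle}
Let \Cref{ass:noise,ass:ratio,ass:class} hold with $\min_j\se^2\ge c_\epsilon>0$. The estimator defined by \eqref{eq:oracleT}--\eqref{eq:merge} satisfies
\[
\E\|\widehat f-f^*\|_{\cQ}^2\le C\min\{1,\ns^{-2p/(2p+K)}\},
\]
where $C$ depends only on $d,L,p,K,R,M,c_\epsilon$.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is $c>0$, depending only on $L,p,K,R,M$, such that for all $\rmJ\ge1$, $n_j\ge1$, $\se>0$ and $\sr\ge0$,
\[
\inf_{\widetilde f}\sup\E\|\widetilde f-f^*\|_{\cQ}^2\ge c\min\{1,\ns^{-2p/(2p+K)}\}.
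\]
The supremum runs over the models satisfying \Cref{ass:noise,ass:ratio,ass:class} with these parameters. The bound persists if the noise is Gaussian and $\widetilde f$ may depend on $\cQ$ and the $\cP_j$.
\end{theorem}

To compare with \eqref{eq:old}, suppose that $\sr<n_j$. Then $\neff/\sqrt{\log(e+N)}\le\ns\le\neff$, so \Cref{thm:oracle} gains at least a factor $\{\log(eN)\}^3$. It removes all the logarithms when the $\sr$ are bounded. In general the remaining factor $\{\log(eN)\}^{p/(2p+K)}$ is unavoidable, as \Cref{thm:lower} shows for $\rmJ=1$, $\sigma_{\epsilon,1}=1$ and $\sigma_{\rho,1}=\sqrt N$.

The square root in \eqref{eq:nstar} has a simple origin. A density ratio that equals $B$ with probability $1/B$, and zero otherwise, has sub-Gaussian parameter of order $B/\sqrt{\log B}$ for large $B$ \citep{ks1998}. Hoeffding's lemma, used for the lower bound in \eqref{eq:old}, only gives order $B$.

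\section{Adaptive estimation}\label{sec:adaptive}

It remains to remove the variances from \eqref{eq:oracleT}. We estimate them afresh for each comparison, from the residuals of whichever candidate fits the source better. Put
\begin{align}
\beta=\frac1{64\Ck},\qquad\theta=\frac{\beta^2}8,\qquad\Gamma=\sum_{j=1}^{\rmJ}e^{-\theta n_j}.
\label{eq:Gamma}
\end{align}

\begin{algorithm}[ht]
\caption{Multiscale estimation with unknown variances}\label{alg:adaptive}
\textbf{Input:} The labeled source samples, $M$ and $\Ck$.
\par\medskip
{\bf Step 1.} Put $m_j=\lceil n_j/2\rceil$. For $g\in\cG$, let $S_j(g)$ be the $\lceil\beta m_j\rceil$-th largest of the numbers $\{Y_{ij}-g(X_{ij})\}^2$, $1\le i\le m_j$.
\par\medskip
{\bf Step 2.} For $g,h\in\cG$ and $t>0$, put $\widehat v_j=t^2+2\min\{S_j(g),S_j(h)\}$ and
\begin{align}
T_t(h,g)=\theta\sum_{j=1}^{\rmJ}\sum_{i=m_j+1}^{n_j}Z_{ij}(h,g;t,\widehat v_j).
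\label{eq:adaptiveT}
\end{align}
{\bf Step 3.} With this statistic, select $\widehat g_1,\ldots,\widehat g_{k_N}$ by \eqref{eq:select} and merge them by \eqref{eq:merge}.
\par\medskip
\textbf{Output:} $\widehat f=\widehat f_{k_N}$.
\end{algorithm}

\begin{theorem}[Adaptive prediction bound]\label{thm:adaptive}
Under the assumptions of \Cref{thm:oracle}, the output of \Cref{alg:adaptive} satisfies
\[
\E\|\widehat f-f^*\|_{\cQ}^2\le C(1+\Gamma)\min\{1,\ns^{-2p/(2p+K)}\},
\]
where $C$ depends only on $d,L,p,K,R,M,c_\epsilon,\Ck$. If $\min_jn_j\ge\theta^{-1}\log\rmJ$, then $\Gamma\le1$.
\end{theorem}

The algorithm does not involve $\cQ$, so the same fit serves every target. No smoothness of the density ratios is needed. The sample-size condition is weaker than the condition $n_j\gtrsim\log(eN)$ of \citet{xu2026}, and it can be dropped when $\rmJ$ is bounded, because $\Gamma\le\rmJ$.

Unknown variances are known to be costly when each source supplies one observation \citep{chier2014}. The next result shows that the cost persists up to sample sizes of order $\log\rmJ$.

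\begin{theorem}[Limit of adaptation]\label{thm:impossible}
Let $n_j=m$ and $\cP_j=\cQ$ for all $j$, and let $\rmJ\ge4^{m+2}$. For every estimator $\widetilde f$ there is a model satisfying \Cref{ass:noise,ass:class}, with $\Ck=3$ and $\min_j\se^2=1$, in which $\E\|\widetilde f-f^*\|_{\cQ}^2\ge c$. Here $c>0$ depends only on $L,K,R,M$.
\end{theorem}

In these models $\ns\ge m$, so the oracle risk tends to zero as $m\to\infty$. The noise in the proof also satisfies the sub-Gaussian assumption of \citet{xu2026}, with $C_\epsilon=3$.

\section{General overlap and noise levels}\label{sec:general}

\Cref{thm:oracle,thm:lower,thm:adaptive} are consequences of one general result. Call $\Phi:[0,1]\to[0,1]$ a \emph{profile} if it is continuous and convex and $0<\Phi(u)\le u$ for $u>0$.

\begin{assumption}[\textbf{Overlap}]\label{ass:overlap}
There are profiles $\Phi_j$ such that $\cP_j(A)\ge\Phi_j(\cQ(A))$ for every $j$ and every Borel set $A$.
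\end{assumption}

This is a lower bound on the Neyman--Pearson curve for testing $\cP_j$ against $\cQ$. The profiles that correspond to \Cref{ass:ratio} turn out to be
\begin{align}
\Phi^{\sigma}(u)=\int_0^u\frac{dv}{1+\sigma\sqrt{\ell_\sigma(v)}},\qquad\ell_\sigma(v)=\log\frac{e(1+\sigma)}v.
\label{eq:sgprofile}
\end{align}
For $0<t\le1$, define
\begin{align}
I_t(u)=\sum_{j=1}^{\rmJ}\frac{n_jt^2}{t^2+\se^2}\Phi_j(u),\qquad
q(t)=\max\{u\in[0,1]:I_t(u)\le t^{-K/p}\}.
\label{eq:q}
\end{align}
Thus $q(t)$ is the largest target mass on which the information at scale $t$ need not exceed the entropy at that scale. Put
\[
\cR=\int_0^1t\,q(t)\,dt,\qquad\cR_0=\sup_{0<t\le1}t^2q(t).
\]

\begin{theorem}\label{thm:general}
Fix $n_j\ge1$, $\se\ge0$ and profiles $\Phi_j$. Let $\mathfrak M$ be the minimax risk under \Cref{ass:noise,ass:class,ass:overlap}.
\begin{enumerate}
\item[(a)] The oracle estimator has risk at most $C\log(ed)\,\cR$. \Cref{alg:adaptive} has risk at most $C'\{\log(ed)+\Gamma\}\,\cR$.
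\item[(b)] $\mathfrak M\ge c\,\cR_0\ge2c\,\cR/\log(eN)$.
\item[(c)] $\mathfrak M\ge c\,\cR$ whenever
\begin{align}
p\notin\mathbb N,\qquad K^{L-1}\ge\lceil p\rceil+1,\qquad d\ge K+\lceil p\rceil.
\label{eq:rich}
\end{align}
\item[(d)] Parts (a)--(c) also hold with \Cref{ass:ratio} in place of \Cref{ass:overlap}, if $\cR$ and $\cR_0$ are computed from $\Phi_j=\Phi^{\sr}$.
\end{enumerate}
The constants $c,C>0$ depend only on $L,p,K,R,M$, and $C'$ depends in addition on $\Ck$. The lower bounds hold for Gaussian noise and known covariate distributions.
\end{theorem}

Since $q(1)\ge1/N$, the minimax risk is never below $c/N$. The variance floor therefore cannot simply be deleted from \Cref{thm:oracle}; the rate formula has to change. In the following examples, the implied constants do not depend on $\rmJ$ or on the parameters of the individual sources.

\begin{corollary}\label{cor:examples}
\textup{(i)} Let $\Phi_j(u)=u^{1+1/\zeta}/\Lambda_j$ with $\zeta>0$ and $\Lambda_j\ge1$. Suppose that $\min_j\se^2\ge c_\epsilon>0$ and $\mathsf n=\sum_jn_j/(\Lambda_j\se^2)\ge2$. Then
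\[
\mathfrak M\asymp\cR\asymp
\begin{cases}
\mathsf n^{-2p/(2p+K)}&\text{if }\zeta>2p/K,\\
\mathsf n^{-2p/(2p+K)}\log\mathsf n&\text{if }\zeta=2p/K\text{ and \eqref{eq:rich} holds},\\
\mathsf n^{-\zeta/(1+\zeta)}&\text{if }\zeta<2p/K.
\end{cases}
\]
\textup{(ii)} Let $K>2p$. Under \Cref{ass:noise,ass:ratio,ass:class}, with arbitrary $\se\ge0$, we have $\mathfrak M\asymp\cR\asymp\delta^2$, where $\delta$ is the largest $t\in(0,1]$ such that
\[
t^{2+K/p}\sum_{j=1}^{\rmJ}\frac{n_j}{\kappa_j(t^2+\se^2)}\le1.
\]
\end{corollary}

By H\"older's inequality, the overlap condition in (i) holds whenever $\int\rho_j^{1+\zeta}\,d\cP_j\le\Lambda_j^\zeta$.

\begin{remark}
Some condition is needed in part (c). Take $L=p=1$, $K=d=2$ and one noiseless source with $\Phi_1(u)=u$, so that $\cP_1=\cQ$. Then $\cR_0=1/N$ and $\cR\asymp\log(eN)/N$. Discs centered at $N+1$ points, with radii half the nearest-neighbor distances, have disjoint interiors. By exchangeability, the nearest-neighbor estimator thus has risk $O(1/N)$, a classical fact \citep{bd2015}. So both $\cR_0$ and $\cR$ can be the true rate when they differ. If they differ and \eqref{eq:rich} fails, we determine $\mathfrak M$ in general only within a factor $\log(eN)$. This never happens under the assumptions of \Cref{thm:oracle}.
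\end{remark}

\begin{thebibliography}{99}\small

\bibitem[Amortila et~al.(2024)]{ack2024}
P.~Amortila, T.~Cao and A.~Krishnamurthy. Mitigating covariate shift in misspecified regression with applications to reinforcement learning. arXiv:2401.12216, 2024.

\bibitem[Baraud and Birg\'e(2014)]{bb2014}
Y.~Baraud and L.~Birg\'e. Estimating composite functions by model selection. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 50, 2014.

\bibitem[Baraud and Birg\'e(2018)]{bb2018}
Y.~Baraud and L.~Birg\'e. Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.}, 46, 2018.

\bibitem[Baraud and Maillard(2025)]{bm2025}
Y.~Baraud and G.~Maillard. Estimating a regression function under possible heteroscedastic and heavy-tailed errors. Application to shape-restricted regression. arXiv:2506.00852, 2025.

\bibitem[Biau and Devroye(2015)]{bd2015}
G.~Biau and L.~Devroye. \emph{Lectures on the Nearest Neighbor Method}. Springer, 2015.

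\bibitem[Birg\'e(2006)]{birge2006}
L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 42, 2006.

\bibitem[Catoni(2012)]{catoni2012}
O.~Catoni. Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 48, 2012.

\bibitem[Chierichetti et~al.(2014)]{chier2014}
F.~Chierichetti, A.~Dasgupta, R.~Kumar and S.~Lattanzi. Learning entangled single-sample Gaussians. \emph{SODA}, 2014.

\bibitem[Kearns and Saul(1998)]{ks1998}
M.~Kearns and L.~Saul. Large deviation methods for approximate probabilistic inference. \emph{UAI}, 1998.

\bibitem[Kohler and Langer(2021)]{kl2021}
M.~Kohler and S.~Langer. On the rate of convergence of fully connected deep neural network regression estimates. \emph{Ann. Statist.}, 49, 2021.

\bibitem[Kpotufe and Martinet(2021)]{km2021}
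S.~Kpotufe and G.~Martinet. Marginal singularity and the benefits of labels in covariate-shift. \emph{Ann. Statist.}, 49, 2021.

\bibitem[Lepski et~al.(1997)]{lms1997}
O.~Lepski, E.~Mammen and V.~Spokoiny. Optimal spatial adaptation to inhomogeneous smoothness: an approach based on kernel estimates with variable bandwidth selectors. \emph{Ann. Statist.}, 25, 1997.

\bibitem[Leshno et~al.(1993)]{leshno1993}
M.~Leshno, V.~Lin, A.~Pinkus and S.~Schocken. Multilayer feedforward networks with a nonpolynomial activation function can approximate any function. \emph{Neural Networks}, 6, 1993.

\bibitem[Ma et~al.(2023)]{ma2023}
C.~Ma, R.~Pathak and M.~Wainwright. Optimally tackling covariate shift in RKHS-based nonparametric regression. \emph{Ann. Statist.}, 51, 2023.

\bibitem[Pathak et~al.(2022)]{pathak2022}
R.~Pathak, C.~Ma and M.~Wainwright. A new similarity measure for covariate shift with applications to nonparametric regression. \emph{ICML}, 2022.

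\bibitem[Schmidt-Hieber(2020)]{sh2020}
J.~Schmidt-Hieber. Nonparametric regression using deep neural networks with ReLU activation function. \emph{Ann. Statist.}, 48, 2020.

\bibitem[Schmidt-Hieber and Zamolodtchikov(2024)]{shz2024}
J.~Schmidt-Hieber and P.~Zamolodtchikov. Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \emph{Bernoulli}, 30, 2024.

\bibitem[Tsybakov(2009)]{tsy2009}
A.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem[van der Vaart and Wellner(1996)]{vw1996}
A.~van der Vaart and J.~Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem[Xu et~al.(2026)]{xu2026}
C.~Xu, H.~Xu, S.~Kumar and D.~Wang. Optimal neural estimation for high-dimensional nonparametric regression under multisource covariate shift. arXiv:2610.40331, 2026.

\bibitem[Xu, Yu and Huang(2025)]{xu2025}
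S.~Xu, Z.~Yu and J.~Huang. Estimating unbounded density ratios: applications in error control under covariate shift. arXiv:2504.01031, 2025.

\bibitem[Zamolodtchikov(2026)]{zam2026}
P.~Zamolodtchikov. A minimax theory of nonparametric regression under covariate shift. arXiv:2603.05897, 2026.

\bibitem[Zhou and Yang(2025)]{zhou2025}
L.~Zhou and Y.~Yang. On a synergistic learning phenomenon in nonparametric domain adaptation. arXiv:2511.17009, 2025.

\end{thebibliography}

\appendix

\section{Technical results for \Cref{sec:oracle}}

Throughout the appendices, the constants $c$ and $C$ may change from line to line, and
\[
\gamma=\frac Kp,\qquad w_j(t)=\frac{t^2}{t^2+\se^2},\qquad\mu_t=\sum_{j=1}^{\rmJ}n_jw_j(t)\cP_j.
\]
Each $I_t$ is continuous, convex and increasing, with $I_t(0)=0$ and $I_t(u)\le Nu$. Also, $w_j$ is nondecreasing. Hence $q$ is nonincreasing, and
\begin{align}
q(t)\ge\min\{1,t^{-\gamma}/N\}\ge1/N.
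\label{eq:qfloor}
\end{align}
For $A\ge1$, convexity gives $I_t(u/A)\le I_t(u)/A$, so that
\begin{align}
I_t(u)\le At^{-\gamma}\quad\Longrightarrow\quad u\le Aq(t).
\label{eq:scaling}
\end{align}
In particular, changing all profiles by a factor of at most $A$ changes $q$ by a factor of at most $A$.

\subsection{The list of candidates}

\begin{proof}[Proof of \Cref{lem:list}]
{\bf Step 1.}
Fix positive integers $L,K,r,B$. For $s\in(0,1]$, let $\mathcal U_s$ be the set of $C^{r-1}$ functions on $[0,1]^K$ whose partial derivatives of order at most $r-1$ are bounded by $B$, and which satisfy $|\partial^\alpha u(z)-\partial^\alpha u(z')|\le B|z-z'|_\infty^s$ for $|\alpha|=r-1$. Let $\mathcal C_s$ be the set of functions computed by a complete $K$-ary tree with $L$ levels of nodes from $\mathcal U_s$. The $K^L$ inputs of the tree are coordinates of $x$, and every node other than the root takes values in $[0,1]$. Since $|z-z'|_\infty\le1$, the classes $\mathcal C_s$ are nested in $s$.

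Replacing each inner output $h$ by $(h+R)/(2R)$ shows that $\mathcal H(L,p,K,R)\subseteq\mathcal C_s$ for $r=\lceil p\rceil$, $s=p-r+1$ and some $B=B(p,K,R)$. For these parameters we use the Kolmogorov--Tikhomirov bound \citep[Theorem~2.7.1]{vw1996}: for $0<\delta\le1$, the set $\mathcal U_s$ is covered by at most $\exp(C\delta^{-\gamma})$ uniform balls of radius $\delta$, where $C=C(p,K,B)$. Because $p\ge1$, every node is $KB$-Lipschitz for $|\cdot|_\infty$. By induction on the levels, two trees with the same inputs, whose corresponding nodes lie in the same balls, differ by at most $2L(KB)^L\delta$. There are $d^{K^L}$ choices of inputs.

Call a set $\delta$-separated if its pairwise uniform distances exceed $\delta$. We have shown that every $2^{-k}$-separated subset of this $\mathcal C_s$ has log-cardinality at most
\begin{align}
C_1(2^{k\gamma}+\log d),\qquad C_1=C_1(L,p,K,R).
\label{eq:entropy}
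\end{align}

{\bf Step 2.}
For each tuple $(L,K,r,B,k,H)$ of positive integers, take the union of those $\mathcal C_s$ whose $2^{-k}$-separated subsets all have at most $e^H$ elements. By nesting, every finite subset of the union lies in one of these classes. The union therefore has a maximal $2^{-k}$-separated subset with at most $e^H$ elements, and this subset is a $2^{-k}$-net.

ReLU networks are dense in $C([0,1]^d)$ \citep{leshno1993}. Replace each element of the net by a network within distance $2^{-k}$, and give it the penalty $2H+k+L+K+r+B$. Let $\cG$ consist of all these networks, keeping the smallest penalty in case of repetition. Then
\[
\sum_{g\in\cG}e^{-\Delta(g)}\le\Bigl(\sum_{n\ge1}e^{-n}\Bigr)^6\le1.
\]
Given $f$ and $t$, take the least $k\ge1$ with $2^{1-k}\le t$, and let $H$ be the ceiling of \eqref{eq:entropy}. The corresponding union contains $f$, so one of its networks is within $t$ of $f$. The penalty bound follows from $k\le C2^{k\gamma}$ and $2^k\le\max\{2,4/t\}$.
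\end{proof}

\subsection{From pairwise tests to target risk}

\begin{lemma}\label{lem:score}
Let \Cref{ass:noise} hold. If $g,h\in\cG$, $\|g-f^*\|_\infty\le t$ and $v\ge t^2+\se^2$, then
\[
\E\exp Z_{ij}(h,g;t,v)\le\exp\Bigl\{-\frac{t^2}{2v}\cP_j(D_t(h,g))\Bigr\}.
\]
\end{lemma}

\begin{proof}
The function $\psi$ is nondecreasing and satisfies $e^{\psi(z)}\le1+z+z^2/2$. On $[0,1]$ this follows from $(1+z+z^2/2)(1-z+z^2/2)\ge1$. It is an equality on $[-1,0]$, and it is immediate for $|z|\ge1$.

Condition on $X_{ij}=x\in D_t(h,g)$, and let $\omega$ be the sign of $h(x)-g(x)$. Then
\[
\omega\Bigl\{Y_{ij}-\frac{g(x)+h(x)}2\Bigr\}=\omega\epsilon_{ij}+\omega\{f^*(x)-g(x)\}-\frac{|h(x)-g(x)|}2\le\omega\epsilon_{ij}-t.
\]
Consequently,
\[
\E[e^{Z_{ij}}\mid X_{ij}=x]\le1-\frac{t^2}v+\frac{t^2(t^2+\se^2)}{2v^2}\le1-\frac{t^2}{2v}.
\]
Outside $D_t(h,g)$ the conditional expectation is one. Integrate over $x$ and use $1-z\le e^{-z}$.
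\end{proof}

By independence, the oracle statistic \eqref{eq:oracleT} satisfies the following bound with $c_0=1/2$ and $\Gamma_0=0$:
\begin{align}
\E\exp\{T_t(h,g)+c_0\mu_t(D_t(h,g))\}\le e^{3\Gamma_0}
\quad\text{whenever }t>0,\ g,h\in\cG,\ \|g-f^*\|_\infty\le t.
\label{eq:test}
\end{align}

\begin{lemma}\label{lem:risk}
Let \Cref{ass:class,ass:overlap} hold. Suppose that $T_t(h,g)=-T_t(g,h)$, that $|T_t|\le N$, and that \eqref{eq:test} holds for some $c_0>0$ and $\Gamma_0\ge0$. Then the estimator defined by \eqref{eq:select} and \eqref{eq:merge} satisfies
\[
\E\|\widehat f-f^*\|_{\cQ}^2\le C\{\log(ed)+\Gamma_0\}\,\cR,
\]
where $C$ depends only on $L,p,K,R,M,c_0$.
\end{lemma}

\begin{proof}
{\bf Step 1.}
Fix $1\le k\le k_N$, and write $t=t_k$ and $B_k=\{x:|\widehat g_k(x)-f^*(x)|>5t_k\}$. Let $\bar g$ be the approximation of $f^*$ at scale $t$ from \Cref{lem:list}, and put
\[
\Xi=\sup_{h\in\cG}\{T_t(h,\bar g)+c_0\mu_t(D_t(h,\bar g))-\Delta(h)\}.
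\]
Summing \eqref{eq:test} against $e^{-\Delta(h)}$ gives $\E e^{\Xi}\le e^{3\Gamma_0}$, and hence $\E\Xi\le3\Gamma_0$. Moreover,
\begin{align*}
c_0\mu_t(D_t(\widehat g_k,\bar g))-\Xi-\Delta(\bar g)
&\le\Delta(\widehat g_k)+T_t(\bar g,\widehat g_k)-\Delta(\bar g)\\
&\le\Upsilon_k(\widehat g_k)\le\Upsilon_k(\bar g)\le\Delta(\bar g)+\Xi,
\end{align*}
where the first inequality uses the definition of $\Xi$ and antisymmetry, the next two use \eqref{eq:select}, and the last uses $\mu_t\ge0$. Since $B_k\subseteq D_t(\widehat g_k,\bar g)$, we obtain
\begin{align}
\E\mu_{t_k}(B_k)\le\frac{2\Delta(\bar g)+6\Gamma_0}{c_0}\le C\{t_k^{-\gamma}+\log(ed)+\Gamma_0\}.
\label{eq:badset}
\end{align}

{\bf Step 2.}
Put $\tau=2^{-k}$. Since $t_k=M\tau$, we have $\mu_\tau\le\max\{1,M^{-2}\}\mu_{t_k}$. Jensen's inequality, \Cref{ass:overlap} and \eqref{eq:badset} give
\[
I_\tau(\E\cQ(B_k))\le\E I_\tau(\cQ(B_k))\le\E\mu_\tau(B_k)\le A\tau^{-\gamma},
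\]
with $A=C\{\log(ed)+\Gamma_0\}\ge1$. By \eqref{eq:scaling},
\begin{align}
\E\cQ(B_k)\le Aq(2^{-k}).
\label{eq:badQ}
\end{align}

{\bf Step 3.}
Let $0\le k\le k_N$ and $x\notin B_1\cup\cdots\cup B_k$. We claim that $|\widehat f_l(x)-f^*(x)|\le5t_l$ for $0\le l\le k$. This holds for $l=0$ because $t_0=M$. If it holds for $l-1$, then
\[
|\widehat g_l(x)-\widehat f_{l-1}(x)|\le5t_l+5t_{l-1}=15t_l.
\]
Thus $\widehat f_l(x)=\widehat g_l(x)$, and the claim holds for $l$.

The later corrections in \eqref{eq:merge} total at most $15\sum_{l>k}t_l\le15t_k$, so $|\widehat f(x)-f^*(x)|\le20t_k$. For an arbitrary $x$, consider the first set $B_k$ that contains it, if there is one. Since $t_{k_N}^2\le M^2/N$, this yields
\[
|\widehat f-f^*|^2\le\frac{400M^2}N+1600M^2\sum_{k=1}^{k_N}4^{-k}\mathbf 1_{B_k}.
\]
Integrate with respect to $\cQ$, take expectations and apply \eqref{eq:badQ}. The lemma follows because $1/N\le2\cR$ by \eqref{eq:qfloor}, and $4^{-k}q(2^{-k})\le\frac83\int_{2^{-k-1}}^{2^{-k}}tq(t)\,dt$ by monotonicity.
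\end{proof}

\section{Technical results for \Cref{sec:adaptive}}

\begin{lemma}\label{lem:adaptive}
Under \Cref{ass:noise}, the statistic \eqref{eq:adaptiveT} is antisymmetric, is bounded by $N$ in absolute value, and satisfies \eqref{eq:test} with $c_0=\theta\beta/30$ and $\Gamma_0=\Gamma$.
\end{lemma}

\begin{proof}
The first two claims hold because $\widehat v_j$ is symmetric in $g$ and $h$, $\psi$ is odd, and $|\psi|\le1$. Now fix $t,g,h$ with $\|g-f^*\|_\infty\le t$. Put $v_j=t^2+\se^2$ and
\[
\mathcal E_j=\{v_j\le\widehat v_j\le5v_j/\beta\}.
\]

{\bf Step 1.}
For $a\in\mathbb R$, the variable $W=\epsilon_{ij}+a$ satisfies
\[
\E W^4\le8(\Ck\se^4+a^4)\le8\Ck(\E W^2)^2.
\]
The Paley--Zygmund inequality gives $\PP(W^2\ge\se^2/2)\ge1/(32\Ck)=2\beta$; this is trivial if $\se=0$. Conditioning on $X_{ij}$ shows that the same bound holds for the residual of any fixed function. The event $S_j(h)<\se^2/2$ requires that fewer than $\beta m_j$ squared residuals reach $\se^2/2$. By Hoeffding's inequality its probability is at most $e^{-2\beta^2m_j}$, and likewise for $g$.

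Next, $\E\{Y_{ij}-g(X_{ij})\}^2\le v_j$. Each squared residual of $g$ thus exceeds $2v_j/\beta$ with probability at most $\beta/2$. The event $S_j(g)>2v_j/\beta$ requires at least $\beta m_j$ such residuals, so its probability is at most $e^{-\beta^2m_j/2}$.

Outside these three events, $\mathcal E_j$ holds. Since $m_j\ge n_j/2$,
\begin{align}
\PP(\mathcal E_j^c)\le3e^{-\beta^2n_j/4}=3e^{-2\theta n_j}.
\label{eq:Ej}
\end{align}

{\bf Step 2.}
Write $U_j=\sum_{i>m_j}Z_{ij}(h,g;t,\widehat v_j)$ and $a_j=c_0n_jw_j(t)\cP_j(D_t(h,g))$. Suppose that $n_j\ge2$, so that $n_j-m_j\ge n_j/3$. Let $\E'$ denote expectation given the first $m_j$ observations of source $j$. On $\mathcal E_j$,
\[
\E'e^{\theta U_j}\le(\E'e^{U_j})^\theta\le\exp\Bigl\{-\frac{\theta n_jt^2}{6\widehat v_j}\cP_j(D_t(h,g))\Bigr\}\le e^{-a_j},
\]
where the first inequality is Jensen's, the second uses \Cref{lem:score}, and the third uses $\widehat v_j\le5v_j/\beta$.

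On $\mathcal E_j^c$ we use $U_j\le n_j/2$ and $a_j\le\theta n_j/2$. Together with \eqref{eq:Ej}, this gives
\[
\E e^{\theta U_j+a_j}\le1+3e^{-\theta n_j}.
\]
The same bound holds when $n_j=1$, since then $U_j=0$ and $e^{a_j}\le e^\theta\le1+3e^{-\theta}$. Multiplying over the independent sources proves \eqref{eq:test}.
\end{proof}

\subsection{Proof of \Cref{thm:impossible}}

\begin{proof}
{\bf Step 1.}
By \Cref{lem:sums} below, the constant functions $\pm a$ satisfy \Cref{ass:class} for some $a=a(L,K,R,M)>0$. Let $G_\pm$ be the uniform distribution on $\{\pm a-1,\pm a+1\}$. For large $S$, define the probability measures
\[
F_0=\tfrac14(G_++G_-+\delta_S+\delta_{-S}),\qquad F_\pm=F_0\pm\frac a{2S}(\delta_S-\delta_{-S}).
\]
Both $G_\pm$ and $F_\pm$ have mean $\pm a$. The law $G_\pm$ has variance one and kurtosis one. As $S\to\infty$, the variance of $F_\pm$ is asymptotic to $S^2/2$ and its kurtosis tends to $2$. For large $S$, the centered versions of these laws therefore satisfy \Cref{ass:noise} with $\Ck=3$. By Hoeffding's lemma they are also sub-Gaussian, with variance proxy at most three times the variance.

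For each sign, let $f^*=\pm a$ and choose one source uniformly at random. Draw its responses from $G_\pm$ and all other responses from $F_\pm$, independently of the covariates. Let $\PP_\pm$ be the resulting mixture law of the responses.

{\bf Step 2.}
Replacing $F_\pm$ by $F_0$ changes $\PP_\pm$ by at most $Na/(2S)$ in total variation. The modified law has density $\rmJ^{-1}\sum_jV_j$ with respect to $F_0^{\otimes N}$, where $V_j=\prod_{i\le m}(dG_\pm/dF_0)(Y_{ij})$. Under $F_0^{\otimes N}$ the $V_j$ are independent, have mean one, and lie in $[0,4^m]$. The density thus has variance at most $4^m/\rmJ\le1/16$, and the modified law is within $1/8$ of $F_0^{\otimes N}$ in total variation.

It follows that $\operatorname{TV}(\PP_+,\PP_-)\le1/4+Na/S\le1/2$ for large $S$. The covariates are independent of the responses and do not change this distance. Since $\|\widetilde f-a\|_{\cQ}^2+\|\widetilde f+a\|_{\cQ}^2\ge2a^2$, the risk averaged over the $2\rmJ$ models is at least $a^2/2$.
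\end{proof}

\section{Auxiliary results}

\subsection{Sub-Gaussian density ratios}

A profile $\Phi$ defines a \emph{canonical pair} of probability measures on $(0,1]\cup\{*\}$. The target $Q^\circ$ is Lebesgue measure on $(0,1]$, and the source is $P^\circ=\Phi'(v)\,dv+\{1-\Phi(1)\}\delta_*$.

\begin{lemma}\label{lem:subgaussian}
\textup{(i)} \Cref{ass:ratio} implies \Cref{ass:overlap} with $\Phi_j=\Phi^{\sr}/2$.

\textup{(ii)} For every $\sigma\ge0$ there is a profile $\widetilde\Phi^\sigma$ with $\Phi^\sigma\le\widetilde\Phi^\sigma\le C\Phi^\sigma$ whose canonical pair satisfies the condition in \Cref{ass:ratio} with parameter $\sigma$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
{\bf Step 1.}
Write $\sigma=\sr$, $y=\cP_j(A)$ and $u=\cQ(A)$. We may assume $u>0$, and then $y>0$. Jensen's inequality on $A$ gives $y\exp\{\lambda(u/y-1)\}\le\exp(\sigma^2\lambda^2/2)$. Optimizing over $\lambda>0$ yields
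\[
u\le y\{1+\sigma\sqrt{2\log(1/y)}\}.
\]
As $2y\log(1/y)\le1$, we get $u\le(1+\sigma)\sqrt y$, and so $\log(1/y)\le2\ell_\sigma(u)$. Since $\ell_\sigma$ is decreasing,
\[
\Phi^\sigma(u)\le\frac u{1+\sigma\sqrt{\ell_\sigma(u)}}\le2y.
\]
This proves (i).

{\bf Step 2.}
For an absolute constant $c\in(0,1/4)$ to be chosen, put
\[
\varrho(v)=\max\{1,c\sigma\sqrt{\ell_\sigma(v)}\},\qquad\widetilde\Phi^\sigma(u)=\int_0^u\frac{dv}{\varrho(v)}.
\]
This is a profile between $\Phi^\sigma$ and $(2/c)\Phi^\sigma$. The case $\sigma=0$ is trivial, so let $\sigma>0$. Under $P^\circ$, the variable $W=dQ^\circ/dP^\circ-1$ is centered. It equals $\varrho-1$ on $(0,1]$ and $-1$ at $*$. Set
\[
A_\sigma=\int_0^1(e^{3c^2\ell_\sigma(v)}-1)\,dv=\frac{\{e(1+\sigma)\}^{3c^2}}{1-3c^2}-1.
\]
On the set $\{\varrho>1\}$ we have $3/\sigma^2\le3\varrho^2/\sigma^2=3c^2\ell_\sigma$. The mass $P^\circ(\{*\})$ is at most the length of this set. Also, $\varrho\ge\max\{1,c\sigma\}$. Treating $(0,1]$ and $*$ separately, we obtain
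\[
\E e^{3W^2/\sigma^2}-1\le\frac{A_\sigma}{\max\{1,c\sigma\}}+\min\{A_\sigma,e^{3/\sigma^2}-1\}.
\]
The right side tends to zero as $c\to0$, uniformly in $\sigma$. Indeed, for $\sigma\le c^{-2}$ it is at most $2A_{c^{-2}}$, which tends to zero. For $\sigma>c^{-2}$ we have $A_\sigma\le C\sigma^{1/4}$, so it is at most $C\sqrt c+e^{3c^4}-1$. Fix $c$ so that the right side is always at most one.

{\bf Step 3.}
Put $a^2=\sigma^2/3$, so that $\E e^{W^2/a^2}\le2$. We use the elementary inequalities
\[
e^z\le1+z+\tfrac12z^2e^{|z|},\qquad|\lambda W|\le\frac{\lambda^2a^2}2+\frac{W^2}{2a^2},\qquad W^2\le a^2e^{W^2/(2a^2)}.
\]
They give $\E e^{\lambda W}\le1+\lambda^2a^2e^{\lambda^2a^2/2}\le e^{3\lambda^2a^2/2}=e^{\lambda^2\sigma^2/2}$, which proves (ii).
\end{proof}

\subsection{Interpolation in the hierarchical class}

\begin{lemma}\label{lem:sums}
There is $a=a(L,K,R,M)>0$ with the following property. Let $f$ be a sum of at most $K^{L-1}$ functions, each a $(p,1)$-smooth function of $K$ coordinates. Then $af$ satisfies \Cref{ass:class}.
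\end{lemma}

\begin{proof}
Put $\eta=R/\{K(R+1)\}$. The function $\eta(z_1+\cdots+z_K)$ is $(p,R)$-smooth on $[-R,R]^K$. Use it at every node above the first level. At the first level, use the summands multiplied by $\min\{R,M\}$, padded with zeros. The result is $af$ with $a=\eta^{L-1}\min\{R,M\}$. It is bounded by $M$ because $K\eta\le1$.
\end{proof}

Say that distinct nonzero points $\xi_1,\ldots,\xi_m\in[0,1]^d$ are \emph{shattered with amplitudes} $a_1,\ldots,a_m>0$ if, for each $\omega\in\{\pm1\}^m$, some $f_\omega$ satisfying \Cref{ass:class} has $f_\omega(0)=0$ and $f_\omega(\xi_i)=\omega_ia_i$ for all $i$. Part (i) below is the usual bump construction. Part (ii) uses finite differences to shatter points at all scales simultaneously.

\begin{lemma}\label{lem:shatter}
There are $c_1\in(0,1]$ and an integer $b\ge2$, depending only on $L,p,K,R,M$, such that the following hold.

\textup{(i)} For each $t\in(0,1]$, some $\lceil4t^{-\gamma}\rceil$ points are shattered with common amplitude $c_1t$.

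\textup{(ii)} Under \eqref{eq:rich}, for each $k_0\ge0$ there is a shattered set consisting of $4b^{kK}$ points of amplitude $c_1b^{-kp}$ for every $k=0,\ldots,k_0$.
\end{lemma}

\begin{proof}
{\bf Step 1.}
Let $r$ and $s$ be as in \Cref{def:class}. Fix a smooth function $\phi$ with compact support in $(-1,1)^K$ and $\phi(0)=1$. Suppose that $0<h\le1$, that $|y_i|\le1$, and that the cubes $x_i+(-h,h)^K$ are disjoint. Then $G(x)=h^p\sum_iy_i\phi((x-x_i)/h)$ satisfies
\begin{align}
\|\partial^\alpha G\|_\infty&\le Ch^{p-|\alpha|}&&\text{for }|\alpha|\le r,\label{eq:bump1}\\
|\partial^\alpha G(x)-\partial^\alpha G(x')|&\le C\min\{h^s,h^{s-1}|x-x'|_2\}&&\text{for }|\alpha|=r-1,\label{eq:bump2}
\end{align}
with $C=C(p,K)$. In particular, $G$ is $(p,C)$-smooth.

For (i), put $m=\lceil4t^{-\gamma}\rceil$ and $h=1/(2\lceil m^{1/K}\rceil)$, so that $h^p\ge ct$. Let $x_1,\ldots,x_m$ be centers of cubes in the partition of $[0,1]^K$ with side $2h$, and take $y_i=\omega_i$. Then $G(0)=0$ and $G(x_i)=\omega_ih^p$. Pad the $x_i$ with zero coordinates, rescale $G$, and apply \Cref{lem:sums}.

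{\bf Step 2.}
For (ii), note that $r>p$ and $0<s<1$. Put $h_k=1/\{8(r+1)b^k\}$. Partition $[0,1]^K$ into cubes of side $2(r+1)h_k=1/(4b^k)$, and let $x_{k,i}$, $1\le i\le4b^{kK}$, be the centers of distinct cubes. For an array $y=(y_{k,i})$, set
\[
G_k(x)=h_k^p\sum_iy_{k,i}\,\phi\Bigl(\frac{x-x_{k,i}}{h_k}\Bigr),\qquad G=\sum_{k=0}^{k_0}G_k.
\]
Since $d\ge r+K$, we may define, for a function $g$ on $[0,1]^K$,
\[
\mathsf Dg(z)=\sum_{\nu=0}^r(-1)^\nu\binom r\nu g(z_{\nu+1},z_{r+2},\ldots,z_{r+K}),\qquad z\in[0,1]^d.
\]
Then $\mathsf Dg(0)=0$. Writing $x_{k,i}=(x^1,\ldots,x^K)$, put
\[
\xi_{k,i}=(x^1,x^1+h_k,\ldots,x^1+rh_k,x^2,\ldots,x^K,0,\ldots,0)\in[0,1]^d.
\]
These points are distinct and nonzero. Up to sign, $\mathsf Dg(\xi_{k,i})$ is the $r$-th difference of $g$ at $x_{k,i}$ in the first coordinate, with step $h_k$.

{\bf Step 3.}
Define a linear map on arrays by $(\mathsf Ty)_{k,i}=h_k^{-p}\mathsf DG(\xi_{k,i})$, and let $|y|_\infty\le1$. All points in the difference at $\xi_{k,i}$ lie in the cube of $x_{k,i}$, and $G_k$ vanishes at all of them except the first. Hence $\mathsf DG_k(\xi_{k,i})=h_k^py_{k,i}$. For the other levels, \eqref{eq:bump1} gives
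\[
|\mathsf DG_l(\xi_{k,i})|\le
\begin{cases}
h_k^r\|\partial_1^rG_l\|_\infty\le Ch_k^rh_l^{p-r}&\text{if }l<k,\\
2^r\|G_l\|_\infty\le Ch_l^p&\text{if }l>k.
\end{cases}
\]
Therefore
\[
|\mathsf Ty-y|_\infty\le C\sum_{n\ge1}(b^{-n(r-p)}+b^{-np}),
\]
with $C$ independent of $b$ and $k_0$. Choose $b$ so that this is at most $1/2$. Then $\mathsf T$ is invertible, and each sign array $\omega$ equals $\mathsf Ty$ for some $y$ with $|y|_\infty\le2$. The corresponding $G$ satisfies $\mathsf DG(\xi_{k,i})=\omega_{k,i}h_k^p$.

Finally, $0<s<1$ implies $\sum_k\min\{h_k^s,h_k^{s-1}z\}\le Cz^s$ for $z>0$. Summing \eqref{eq:bump1} for $|\alpha|\le r-1$, and \eqref{eq:bump2}, over $k$ shows that $G$ is $(p,C)$-smooth, uniformly in $k_0$. The function $\mathsf DG$ is a sum of $r+1\le K^{L-1}$ functions of $K$ coordinates. After rescaling, \Cref{lem:sums} completes the proof.
\end{proof}

\section{Proofs of the minimax results}

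The next lemma is Assouad's argument, applied to a common image of the canonical pairs.

\begin{lemma}\label{lem:assouad}
Let $\xi_1,\ldots,\xi_m$ be shattered with amplitudes $a_i\le1$. Let $E_i=(u_i,u_i']\subseteq(0,1]$ be disjoint, possibly empty, intervals with $I_{a_i}(u_i')-I_{a_i}(u_i)\le1/4$. Then
\[
\mathfrak M\ge\frac18\sum_{i=1}^ma_i^2|E_i|,
\]
even for Gaussian noise and known covariate distributions. If $\Phi_j=\widetilde\Phi^{\sr}$ for all $j$, the models used also satisfy \Cref{ass:ratio}.
\end{lemma}

\begin{proof}
{\bf Step 1.}
Let $\chi$ map $E_i$ to $\xi_i$, and the rest of $(0,1]\cup\{*\}$ to $0$. Let $(\cP_j,\cQ)$ be the image under $\chi$ of the canonical pair of $\Phi_j$. The target $\cQ$ does not depend on $j$. Since $\Phi_j'$ is nondecreasing, its integral over any set of length $u$ is at least $\Phi_j(u)$. Thus \Cref{ass:overlap} holds.

The function $\rho_j\circ\chi$ is the conditional expectation, given $\chi$, of the canonical density ratio. The last claim of the lemma therefore follows from Jensen's inequality and \Cref{lem:subgaussian}(ii).

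{\bf Step 2.}
Take $N(0,\se^2)$ noise, and let $\PP_\omega$ be the law of the data under $f_\omega$. The Hellinger affinity $\int\sqrt{dP\,dP'}$ of the two laws $N(\pm a_i,\se^2)$ is $\exp\{-a_i^2/(2\se^2)\}$, read as zero if $\se=0$. In either case it is at least $1-2w_j(a_i)$.

Suppose that $\omega$ and $\omega'$ differ only in coordinate $i$. On the supports of the $\cP_j$, the two regression functions differ only at $\xi_i$. Affinities multiply over independent observations, and $\prod_l(1-z_l)\ge1-\sum_lz_l$ for $z_l\in[0,1]$. Hence the affinity of $\PP_\omega$ and $\PP_{\omega'}$ is at least
\[
1-2\sum_jn_jw_j(a_i)\cP_j(\{\xi_i\})=1-2\{I_{a_i}(u_i')-I_{a_i}(u_i)\}\ge\tfrac12.
\]
Le Cam's inequality states that $\int\min(dP,dP')$ is at least half the squared affinity \citep[Lemma~2.3]{tsy2009}. Here it gives $1/8$. Since $(z-a_i)^2+(z+a_i)^2\ge2a_i^2$ for all $z$, the squared error at $\xi_i$, averaged over $\omega$, has expectation at least $a_i^2/8$. Multiply by $\cQ(\{\xi_i\})=|E_i|$ and sum over $i$.
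\end{proof}

\subsection{Proof of \Cref{thm:general}}

\begin{proof}
{\bf Step 1.}
Part (a) follows from \Cref{lem:score,lem:risk,lem:adaptive}.

{\bf Step 2.}
Fix $t\in(0,1]$. Split $(0,q(t)]$ into $\lceil4t^{-\gamma}\rceil$ intervals on which $I_t$ has equal increments. Each increment is at most $1/4$, and the increments of $I_{c_1t}$ are no larger. \Cref{lem:shatter}(i) and \Cref{lem:assouad} give $\mathfrak M\ge c_1^2t^2q(t)/8$. Moreover, $\cR_0\ge1/N$ by \eqref{eq:qfloor}, so
\[
\cR\le\frac1{2N}+\cR_0\int_{N^{-1/2}}^1\frac{dt}t\le\frac{\log(eN)}2\,\cR_0.
\]
This proves (b).

{\bf Step 3.}
Assume \eqref{eq:rich}. Put $\tau_k=b^{-kp}$, $q_k=q(\tau_k)$ and $q_{-1}=0$. The sequence $q_k$ is nondecreasing, and by \eqref{eq:qfloor} it equals one from some index $k_0$ on. For $k\le k_0$, split $(q_{k-1},q_k]$ into $4b^{kK}$ intervals on which $I_{\tau_k}$ has equal increments. These increments are at most $1/4$, because $I_{\tau_k}(q_k)\le b^{kK}$. \Cref{lem:shatter}(ii) and \Cref{lem:assouad} give
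\[
\mathfrak M\ge\frac{c_1^2}8\sum_{k\ge0}\tau_k^2(q_k-q_{k-1})=\frac{c_1^2}8(1-b^{-2p})\sum_{k\ge0}\tau_k^2q_k.
\]
By monotonicity, $\cR\le\frac12\sum_{k\ge0}\tau_k^2q_{k+1}\le\frac12b^{2p}\sum_{k\ge0}\tau_k^2q_k$. This proves (c).

{\bf Step 4.}
For (d), apply Step 1 to the profiles $\Phi^{\sr}/2$, using \Cref{lem:subgaussian}(i). Apply Steps 2 and 3 to the profiles $\widetilde\Phi^{\sr}$, using the last claim of \Cref{lem:assouad}. By \eqref{eq:scaling}, either replacement changes $q$ by at most an absolute factor.
\end{proof}

\subsection{Proofs of \Cref{thm:oracle,thm:lower,thm:adaptive} and \Cref{cor:examples}}

\begin{proof}
{\bf Step 1.}
Let $\Phi_j=\Phi^{\sr}$. We have $\ell_\sigma(1)\le\ell_\sigma(v)\le\ell_\sigma(1)\log(e/v)$ for $v\in(0,1]$, and $1+\sr\sqrt{\ell_{\sr}(1)}\asymp\kappa_j$ with absolute constants. For every $\eta>0$ we also have $\sqrt{\log(e/v)}\le C_\eta v^{-\eta}$. Integrating in \eqref{eq:sgprofile} and summing over the sources gives
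\begin{align}
c_\eta V(t)u^{1+\eta}\le t^\gamma I_t(u)\le CV(t)u,\qquad V(t)=t^\gamma\sum_j\frac{n_jw_j(t)}{\kappa_j}.
\nonumber
\end{align}
Consequently,
\begin{align}
c\min\{1,V(t)^{-1}\}\le q(t)\le\min\{1,C_\eta V(t)^{-1/(1+\eta)}\}.
\label{eq:qV}
\end{align}

{\bf Step 2.}
Put $\delta=\min\{1,\ns^{-1/(2+\gamma)}\}$, so that $\delta^2$ is the claimed rate. Since $w_j(t)\le t^2/\se^2$, we have $V(\delta)\le\ns\delta^{2+\gamma}\le1$. Thus $\cR_0\ge c\delta^2$ by \eqref{eq:qV}, and \Cref{thm:general}(b),(d) proves \Cref{thm:lower}.

Now let $\min_j\se^2\ge c_\epsilon$. For $t\le1$ we have $t^2+\se^2\le(1+1/c_\epsilon)\se^2$. If $\delta<1$, it follows that $V(t)\ge c(t/\delta)^{2+\gamma}$. Take $\eta=\gamma/4$, so that $a=(2+\gamma)/(1+\eta)>2$. Then
\begin{align}
\cR\le\frac{\delta^2}2+C\int_\delta^1t\,(\delta/t)^a\,dt\le C\delta^2.
\label{eq:final}
\end{align}
The bound $\cR\le C\delta^2$ is trivial if $\delta=1$. \Cref{thm:general}(a),(d) now proves \Cref{thm:oracle,thm:adaptive}.

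{\bf Step 3.}
In \Cref{cor:examples}(ii) we have $V(\delta)\le1$, so $\cR_0\ge c\delta^2$. If $\delta<1$, then $V(\delta)=1$, and monotonicity of the $w_j$ gives $V(t)\ge(t/\delta)^\gamma$ for $t\ge\delta$. Since $\gamma>2$, we can choose $\eta>0$ with $a=\gamma/(1+\eta)>2$, and \eqref{eq:final} applies again.

{\bf Step 4.}
In \Cref{cor:examples}(i) we have $I_t(u)\asymp\mathsf nt^2u^{1+1/\zeta}$. Put $\delta=\mathsf n^{-1/(2+\gamma)}$ and $a=(2+\gamma)\zeta/(1+\zeta)$. Then $q(t)\asymp\min\{1,(\delta/t)^a\}$, and $a-2$ has the sign of $\zeta-2p/K$.

If $a>2$, both $\cR$ and $\cR_0$ have order $\delta^2$. If $a<2$, both have order $\delta^a=\mathsf n^{-\zeta/(1+\zeta)}$. If $a=2$, then $\cR\asymp\delta^2\log\mathsf n$. Parts (a)--(c) of \Cref{thm:general} give the three cases.
\end{proof}

\end{document}
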